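\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\h}{\mathfrak h}
\newcommand{\Om}{\Omega}
\newcommand{\nh}{\nabla_H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ma}{\mathsf a}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Counterexamples and rigidity]{Overdetermined problems in groups of Heisenberg type: counterexamples and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo and Vassilev conjectured that a Serrin-type problem for the horizontal $p$-Laplacian characterises the Kor\'anyi--Kaplan balls in a group of Heisenberg type. We show that the conjecture fails, for some $p$, in all such groups with at most nine exceptions, and in particular in every Heisenberg group $\mathbb H^d$ with $d\ge2$. For $p=2$ and $d$ even the counterexamples are explicit, and they also disprove the capacitary version of the conjecture. For domains with partial symmetry we prove the Serrin-type conjecture in every group of Heisenberg type and for every $1<p<\infty$, with no regularity of the boundary.
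\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1971 Serrin \cite{Se} proved that the torsion function of a smooth bounded domain has constant normal derivative only when the domain is a ball. Weinberger \cite{We} gave a second proof, based on what is now called a $P$-function, and Garofalo and Lewis \cite{GL} extended it to the $p$-Laplacian in rough domains. This paper concerns the sub-Riemannian counterparts of these results conjectured by Garofalo and Vassilev in \cite{GV}.

Let $\bG$ be a group of Heisenberg type \cite{Ka}, with Lie algebra $\h\oplus\mathfrak v$ and logarithmic coordinates $(z,\sigma)$. We put $m=\dim\h$, $k=\dim\mathfrak v$ and $Q=m+2k$. The bracket is encoded by skew-symmetric maps $J(\sigma)$ of $\h$, linear in $\sigma$, with $J(\sigma)^2=-|\sigma|^2I$. The horizontal gradient and $p$-Laplacian are
\[
\nh f=\nabla_zf+\tfrac12J(\nabla_\sigma f)z,\qquad \Delta_{H,p}f=\dv_H(|\nh f|^{p-2}\nh f).
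\]
A \emph{gauge ball} is a left translate of $B_R=\{N<R\}$, where $N=(|z|^4+16|\sigma|^2)^{1/4}$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

Given a connected bounded open set $\Om\subset\bG$, let $f\in\mathring W^{1,p}_H(\Om)$ be the weak solution of
\begin{equation}\label{dir}
\Delta_{H,p}f=-|z|^p\ \text{ in }\Om,\qquad f=0\ \text{ on }\p\Om.
\end{equation}
The overdetermined condition is that, for some $c\ge0$,
\begin{equation}\label{od}
|\nh f|=c|z|\quad\text{on }\p\Om.
\end{equation}
As in \cite{GV}, this means that for every $\ve>0$ one has $f<\ve$ and $\big||\nh f|-c|z|\big|<\ve$ a.e.\ in $\Om$ near $\p\Om$. It holds in the gauge balls $B_R(0,\sigma_0)$ centred at points of the center. The following questions are posed in \cite{GV}.

\medskip
\noindent\textbf{Problem 1.} \emph{Do \eqref{dir}, \eqref{od} force $\Om$ to be a gauge ball $B_R(0,\sigma_0)$?}

\medskip
\noindent\textbf{Problem 2.} \emph{Do \eqref{dir}, \eqref{od} imply that in $\Om$}
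\begin{equation}\label{P}
|\nh f|^p+\frac{2p'}{Q+p}\,f\,|z|^p=c^p|z|^p\ ?
\end{equation}

\noindent\textbf{Problems 3 and 4.} \emph{Let $p<Q$ and let $f$ be the $p$-capacitary potential of $\Om$. Must $\Om$ be a gauge ball if \eqref{od} holds? Must it be one if, outside $\Om$,}
\begin{equation}\label{Pext}
|\nh f|^p=c^p|z|^pf^{\frac{p(Q+p-2)}{Q-p}}\ ?
\end{equation}

Theorem 1.2 of \cite{GV} shows that, under regularity assumptions, \eqref{P} holds after integration over $\Om$. The known rigidity results require symmetry. The set $\Om$ has \emph{partial symmetry} if it is invariant under the action of $O(\h)$ on $z$. The group $\bG$ has \emph{Property (H)} if the orthogonal maps commuting with all $J(\sigma)$ act transitively on the unit sphere of $\h$. This forces $k\le3$, see \cite[Theorem 5.1]{GV}.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorem 1.7]{GV})\textbf{.} \emph{If $\bG$ has Property (H), the answer to Problem 1 is positive for domains with partial symmetry.}
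\medskip

The argument in \cite{GV} applies the theorem of \cite{GL} in dimension $(Q+p)/2$, which is an integer only when $p$ is an even integer. Martino and Tralli \cite{MT} independently treated $p=2$ for smooth domains in the Heisenberg groups $\mathbb H^d$, within a more general family of problems. Recently Dragoni, Garofalo, Giovannardi, Salani and Vassilev \cite{DGGSV} carried out the reduction of \cite{GV} for weak solutions of a related problem in rings, assuming Property (H) and $p$ even.

Our main result is that the conjecture is false. We call $\bG$ \emph{reducible} if there is an orthogonal decomposition
\begin{equation}\label{split}
\h=\h_1\oplus\h_2,\qquad 0<m_1=\dim\h_1\le m_2=\dim\h_2,
\end{equation}
into subspaces invariant under all $J(\sigma)$. We then write $z=z_1+z_2$. For each $k$ there is just one irreducible group, up to isomorphism.

\begin{theorem}\label{T:main}
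Suppose that $\bG$ is reducible, or that $k\ge10$. Then there exist $p\in(1,\infty)$ and a connected bounded open set $\Om\subset\bG$ with $C^\infty$ boundary, which is not a gauge ball, in which the solution of \eqref{dir} satisfies \eqref{od}.
\end{theorem}

Only the nine irreducible groups with $k\le9$ are left out. For reducible groups we can be more precise.

\begin{theorem}\label{T:quartic}
Suppose that \eqref{split} holds with $m_1=m_2$, as it does in $\mathbb H^d$ with $d$ even, and let $p=2$. Set
\[
G_t=|z|^4-2t(|z_1|^2-|z_2|^2)+t^2+16|\sigma|^2,\qquad \Om_{t,R}=\{G_t<R^4\}.
\]
If $0<t\ne R^2$, then $\Om_{t,R}$ is a connected bounded open set with real-analytic boundary, and it is not a gauge ball. The function
\[
f=\frac{R^4-G_t}{4(Q+2)}
\]
solves \eqref{dir}, \eqref{od} in $\Om_{t,R}$. The capacitary potential of $\Om_{t,R}$ is $(R^4/G_t)^{(Q-2)/4}$, and it satisfies \eqref{od} and \eqref{Pext}. Hence Problems 1, 3 and 4 have negative answers.
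\end{theorem}

For $t<R^2$ these domains are starlike with respect to the group dilations, and they converge smoothly to $B_R$ as $t\to0$. Thus the gauge ball is not even locally rigid. They do satisfy \eqref{P}, but the next examples do not.

\begin{theorem}\label{T:tube}
Suppose that \eqref{split} holds with $m_1<m_2$, as it does in $\mathbb H^d$ with $d\ge3$, and let $p_0=2+m_2-m_1$. For every $p>p_0$ sufficiently close to $p_0$ there is a smooth bounded domain, diffeomorphic to $\mathbb S^{m_1-1}\times\R^{m_2+k+1}$, in which the solution of \eqref{dir} satisfies \eqref{od} but not \eqref{P}. Hence Problems 1 and 2 have negative answers.
\end{theorem}

In the positive direction we remove Property (H) from Theorem A, with a proof valid for every real $p>1$. We also show that the domains $\Om_{t,R}$ exhaust their symmetry class.

\begin{theorem}\label{T:rigid}
Let $\bG$ be any group of Heisenberg type, and let $\Om$ be a connected bounded open set in which \eqref{dir}, \eqref{od} hold.
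\begin{itemize}
\item[(i)] If $\Om$ has partial symmetry, then $\Om=B_R(0,\sigma_0)$ for some $R>0$, $\sigma_0\in\mathfrak v$.
\item[(ii)] If $p=2$, \eqref{split} holds with $m_1=m_2$, and $\Om$ is invariant under $O(\h_1)\times O(\h_2)$, then $\Om$ is a translate along the center of some $\Om_{t,R}$, with $t\in\R$ and $R>0$.
\end{itemize}
\end{theorem}

We do not settle Problem 1 in the nine remaining groups, which include $\mathbb H^1$. Nor do we determine all the exponents for which it fails: in our examples $p$ is equal or close to an even integer.

Theorem \ref{T:quartic} is proved in Section \ref{S:quartic}. It was suggested by the Hopf map $\R^4\to\R^3$, in the form used by Kustaanheimo and Stiefel \cite{KS}. Theorem \ref{T:rigid} is proved in Section \ref{S:rigid}. There we follow the scheme of \cite{We,GL}, but we bound the $P$-function by the two-point maximum principle, for which see \cite{IL,AX}. Theorems \ref{T:tube} and \ref{T:main} are proved in Sections \ref{S:tube} and \ref{S:orbit} by a Lyapunov--Schmidt reduction modelled on those of Pacard and Sicbaldi \cite{PS} and of Fall and Minlend \cite{FM}. The known results that we use are collected in the Appendix.

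\section{Some preparatory results}

We call a compact group $\Gamma\subset O(\h)$ \emph{admissible} if it contains $e^{J(\sigma)}$ for every $\sigma\in\mathfrak v$. Examples are $O(\h)$ and, under \eqref{split}, $O(\h_1)\times O(\h_2)$. We let $\Gamma$ act on the variable $z$. In general this action does not commute with $\Delta_{H,p}$. Nevertheless, a form of the principle of symmetric criticality \cite{Pa} holds.

\begin{lemma}\label{L:sym}
Let $\Gamma$ be admissible and let $\Om$ be a $\Gamma$-invariant bounded open set. Let $\mathscr V$ be the closure in $\mathring W^{1,p}_H(\Om)$ of the invariant functions in $C_0^\infty(\Om)$. For $f\in\mathscr V$ one has
\begin{equation}\label{gru}
|\nh f|^2=|\nabla_zf|^2+\tfrac14|z|^2|\nabla_\sigma f|^2.
\end{equation}
If $f\in\mathscr V$ satisfies the weak form of \eqref{dir} for invariant test functions, then it is the weak solution of \eqref{dir}. In particular, the weak solution belongs to $\mathscr V$.
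\end{lemma}

\begin{proof}
Let $J_1,\dots,J_k$ correspond to an orthonormal basis of $\mathfrak v$, and put $\Theta_\ell=\langle J_\ell z,\nabla_z\rangle$. An invariant function is annihilated by each $\Theta_\ell$, and $\langle J_\ell z,J_{\ell'}z\rangle=|z|^2\delta_{\ell\ell'}$. Therefore, for invariant $f$ and arbitrary $\vf$,
\begin{equation}\label{bil}
\langle\nh f,\nh\vf\rangle=\langle\nabla_zf,\nabla_z\vf\rangle+\tfrac14|z|^2\langle\nabla_\sigma f,\nabla_\sigma\vf\rangle+\tfrac12\sum_\ell f_{\sigma_\ell}\Theta_\ell\vf.
\end{equation}
This gives \eqref{gru}, first for smooth $f$ and then by density.

Now let $f\in\mathscr V$ and $\vf\in C_0^\infty(\Om)$. Multiply \eqref{bil} by the invariant function $|\nh f|^{p-2}$ and integrate; all terms are integrable by \eqref{gru}. The last term contributes nothing, since $\Theta_\ell\vf$ has mean zero on each orbit of the circle $\{e^{tJ_\ell}\}\subset\Gamma$. The integrals of the other terms are unchanged if $\vf$ is replaced by its average over $\Gamma$, and so is $\int|z|^p\vf$. This proves the second claim. The third follows by applying it to the minimiser of $\int(\frac1p|\nh f|^p-|z|^pf)$ on $\mathscr V$.
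\end{proof}

We use two systems of coordinates. The first, as in \cite{GV}, is $\xi=|z|^2/4$, $\omega=z/|z|$. For invariant $f$, \eqref{gru} gives
\begin{equation}\label{polar}
\begin{gathered}
|\nh f|^2=\frac{|z|^2}4\Big(f_\xi^2+\frac{|\nabla_\omega f|^2}{4\xi^2}+|\nabla_\sigma f|^2\Big),\\
|z|^pdz=C\xi^{\frac{m+p}2-1}d\xi\,d\omega.
\end{gathered}
\end{equation}
Under \eqref{split} we also use $y_0=\frac14(|z_1|^2-|z_2|^2)$ and $s=\frac12|z_1||z_2|$, so that $y_0^2+s^2=\xi^2$. Their gradients are orthogonal and have length $|z|/2$. Hence, on functions invariant under $O(\h_1)\times O(\h_2)$,
\begin{equation}\label{bipolar}
\begin{gathered}
|\nh f|^2=\frac{|z|^2}4\big(f_{y_0}^2+f_s^2+|\nabla_\sigma f|^2\big),\\
|z|^pdz=C\xi^{\frac{p-2}2}(\xi+y_0)^{\frac{m_1-m_2}2}s^{m_2-1}dy_0\,ds.
\end{gathered}
\end{equation}

In either case, let $|\nabla f|^2$ denote the expression in parentheses, let $\mu$ be the image of the measure $|z|^pdz\,d\sigma$, and let $\dv_\mu$ be the divergence with respect to $\mu$. Set
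\[
n=\frac{Q+p}2,\qquad u=(2^{-p}n)^{\frac1{p-1}}f.
\]
By Lemma \ref{L:sym}, the problem \eqref{dir}, \eqref{od} becomes, for some $a\ge0$,
\begin{equation}\label{red}
\dv_\mu(|\nabla u|^{p-2}\nabla u)=-n,\qquad u\to0\ \text{ and }\ |z|(|\nabla u|-a)\to0\ \text{ at }\p\Om.
\end{equation}
The identity \eqref{P} becomes $|\nabla u|^p+p'u=a^p$.

\section{Proof of Theorem \ref{T:quartic}}\label{S:quartic}

Let $Az=z_1-z_2$. Then $A$ is symmetric, $A^2=I$, $\operatorname{tr}A=0$, and $A$ commutes with $J(\sigma)$. In particular $J(\sigma)z$ is orthogonal to both $z$ and $Az$. Since
\[
\nh G_t=4\big(|z|^2z-tAz+4J(\sigma)z\big),
\]
we obtain
\begin{equation}\label{key}
|\nh G_t|^2=16|z|^2G_t.
\end{equation}
On functions annihilated by the $\Theta_\ell$ one has $\Delta_{H,2}=\Delta_z+\frac14|z|^2\Delta_\sigma$. Hence
\begin{equation}\label{key2}
\Delta_{H,2}G_t=4(m+2)|z|^2-4t\operatorname{tr}A+8k|z|^2=4(Q+2)|z|^2.
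\end{equation}
It follows that $f=(R^4-G_t)/(4(Q+2))$ satisfies \eqref{dir}, \eqref{od} and \eqref{P}, with $c=R^2/(Q+2)$.

The same two identities give
\[
\Delta_{H,2}G_t^{-b}=4b\,(4b+2-Q)\,|z|^2G_t^{-b-1},
\]
which vanishes for $b=(Q-2)/4$. The function $g=(R^4/G_t)^{(Q-2)/4}$ equals $1$ on $\p\Om_{t,R}$, tends to $0$ at infinity and has finite energy outside $\Om_{t,R}$. It is therefore the capacitary potential. By \eqref{key},
\[
|\nh g|=(Q-2)R^{-2}|z|\,g^{Q/(Q-2)},
\]
which gives \eqref{Pext} and \eqref{od}.

It remains to describe the domain. We have
\begin{equation}\label{ball}
G_t=16\big(s^2+(y_0-t/4)^2+|\sigma|^2\big).
\end{equation}
Thus $\Om_{t,R}$ is the preimage of a half-ball under a proper map with connected fibres, and so it is bounded and connected. By \eqref{key}, a critical point of $G_t$ with $G_t>0$ has $z=0$. It then has $\sigma=0$ and $G_t=t^2$. So the boundary is real-analytic when $t\ne R^2$.

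The projection of a gauge ball onto $\h$ is a Euclidean ball. The projection of $\Om_{t,R}$ is symmetric about the origin, and it meets $\h_1$ in $\{\,||z|^2-t|<R^2\}$ and $\h_2$ in $\{|z|^2+t<R^2\}$. For $t>0$ it is therefore not a ball. \qed

\medskip

The starlikeness for $t<R^2$ follows from $\mathscr ZG_t=2(G_t-t^2)+2N^4$, where $\mathscr Z$ generates the dilations.

\begin{remark}\rm
In $\mathbb H^2$ the sets $\Om_{t,R}$ have the toric symmetry of \cite[Theorem 1.2]{MT}, whose endpoint $\alpha=4$ is Problem 1 with $p=2$. For $t>R^2$ they have no characteristic points, so the conditions imposed in \cite{MT} at such points are void. That endpoint, as stated in the arXiv version, therefore needs a further hypothesis. There is no conflict with the identity in \cite[Lemma 3.1]{MT}: in $\mathbb H^2$ with $\alpha=4$, the term that would detect $t$ has coefficient zero.
\end{remark}

\section{Overdetermination and partial symmetry}\label{S:rigid}

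In this section we prove Theorem \ref{T:rigid}. We work in the closed half-space $E=[0,\infty)\times\R^l$, with points $x=(s,y)$, and we set
\[
d\mu=s^\alpha ds\,dy,\qquad n=1+l+\alpha,\qquad 2\alpha>\max\{1,p-1\}.
\]
Topological notions are relative to $E$, and $D_+=D\cap\{s>0\}$.

\begin{proposition}\label{P:weighted}
Let $D\subset E$ be bounded, open and connected. Let $u\in C(E)$ be positive in $D$ and zero elsewhere, with $\nabla u\in L^p(D_+,\mu)$. Assume that
\begin{equation}\label{weak}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\vf\,d\mu=n\int\vf\,d\mu
\end{equation}
for all $\vf\in C_c(D)$ with $\nabla\vf\in L^p(D_+,\mu)$. Assume also that, for some $a\ge0$,
\begin{equation}\label{bc}
\sqrt s\,(|\nabla u|-a)\to0\quad\text{as }\operatorname{dist}(x,\p D)\to0.
\end{equation}
Then $D$ is a half-ball centred on $\{s=0\}$.
\end{proposition}

By Theorem B in the Appendix, $u\in C^1(D_+)$, and $u$ is smooth where $\nabla u\neq0$. Notice that \eqref{bc} does not bound $\nabla u$ near $\{s=0\}$. We deal with this by means of the barrier $\sqrt s$. For a unit vector $\nu$ put
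\[
\mathcal L_\nu w=\Delta w+(p-2)D^2w(\nu,\nu)+\frac\alpha sw_s.
\]
Then $\dv_\mu(|\nabla w|^{p-2}\nabla w)=|\nabla w|^{p-2}\mathcal L_\nu w$ for $\nu=\nabla w/|\nabla w|$. Our assumption on $\alpha$ gives $\kappa>0$ such that, for every $\nu$,
\begin{equation}\label{sqrt}
\mathcal L_\nu\sqrt s=\tfrac14\big(2\alpha-1-(p-2)\nu_s^2\big)s^{-3/2}\ge\kappa s^{-3/2}.
\end{equation}

\begin{lemma}\label{L:axis}
Let $x_0=(0,y_0)$ and $\ve,C>0$. Neither of the functions $v=\pm(u-u(x_0))$ satisfies $v\ge\ve\sqrt s-C|x-x_0|$ in a neighbourhood of $x_0$.
\end{lemma}

\begin{proof}
If $x_0\notin D$, integration of \eqref{bc} gives $u(s,y_0)=o(\sqrt s)$, and the claim follows.

Let $x_0\in D$ and suppose that the inequality holds. In $Z=\{s<r,\ |y-y_0|<r\}$ consider
\[
\psi=\frac\ve2\sqrt s-\frac{2C}r|y-y_0|^2+Cr.
\]
For small $r$ we have $\psi\le v$ on $\p Z$, and $|\nabla\psi|$ is comparable to $s^{-1/2}$ in $Z$. By \eqref{sqrt},
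\[
\dv_\mu(|\nabla\psi|^{p-2}\nabla\psi)\ge c\,s^{-(p+1)/2}\ge n\quad\text{in }Z_+.
\]
Moreover $\nabla\psi\in L^p(\mu)$ and $s^\alpha|\nabla\psi|^{p-1}\to0$ as $s\to0$, so this inequality holds weakly up to $\{s=0\}$. Testing it and \eqref{weak} with $(\psi-v)_+$ gives $\psi\le v$ in $Z$. This contradicts $\psi(x_0)>0=v(x_0)$.
\end{proof}

Let $M_0=\max\{a^p,\,p'\max u\}$. For $M>M_0$ define $\rho=(M-p'u)^{1/p'}>0$. Then $|\nabla\rho|=|\nabla u|(M-p'u)^{-1/p}$, and at points of $D_+$ where $\nabla\rho\ne0$,
\begin{equation}\label{rho}
\mathcal L_\nu\rho=\frac{n-|\nabla\rho|^p}{\rho\,|\nabla\rho|^{p-2}},\qquad\nu=\frac{\nabla\rho}{|\nabla\rho|}.
\end{equation}

\begin{lemma}\label{L:two}
Let $L>aM^{-1/p}$, and suppose that $\rho$ is not $L$-Lipschitz on $E$. Then there are points $x_1,x_2$ such that, with $r_i=\rho(x_i)$ and $b=|x_1-x_2|$, one has $r_1>r_2$ and
\begin{equation}\label{two}
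\frac{n-L^p}{L^{p-2}}\Big(\frac{A_1^2}{r_1}-\frac{A_2^2}{r_2}\Big)\le(n-1)L\,\frac{(A_1-A_2)^2}b
\end{equation}
for all $A_1,A_2\ge0$.
\end{lemma}

\begin{proof}
For small $\ve>0$ let $(x_1,x_2)$ maximise
\[
\rho(x_1)-\rho(x_2)-L|x_1-x_2|+\ve(\sqrt{s_1}+\sqrt{s_2})
\]
over $E\times\overline D$. These points remain bounded and $r_1-r_2$ is bounded below by a positive constant. Hence $b$ is bounded below as well, and $x_2\in D$.

Up to additive constants, $\psi_1=L|\cdot-x_2|-\ve\sqrt s$ touches $\rho$ from above at $x_1$, and $\psi_2=-L|\cdot-x_1|+\ve\sqrt s$ touches it from below at $x_2$. Since $\rho$ is a smooth function of $u$ with negative derivative, Lemma \ref{L:axis} gives $s_1,s_2>0$.

Put $e=(x_1-x_2)/b$. Its $s$-component satisfies $-s_2/b\le e_s\le s_1/b$. The vectors
\[
g_i=\nabla\psi_i(x_i)=Le+(-1)^i\ve\,\nabla\sqrt s\,(x_i)
\]
therefore satisfy $|g_i|^2\ge L^2-C\ve$. If $x_1\notin D$, then by \eqref{bc} the Lipschitz constant of $\rho$ in a small ball about $x_1$ is less than $|g_1|$. This is incompatible with the contact at $x_1$. Thus both points lie in $D_+$, we have $\nabla\rho(x_i)=g_i\ne0$, and $\rho$ is smooth near them. Let $\nu_i=g_i/|g_i|$.

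By \eqref{rho}, $|\mathcal L_{\nu_i}\rho(x_i)|\le C(1+\ve^2/s_i)$. On the other hand, the contact conditions, \eqref{sqrt} and the bounds on $e_s$ give
\[
\mathcal L_{\nu_1}\rho(x_1)\le C-\kappa\ve s_1^{-3/2},\qquad\mathcal L_{\nu_2}\rho(x_2)\ge-C+\kappa\ve s_2^{-3/2}.
\]
It follows that $\ve s_i^{-3/2}\le C$ for small $\ve$. Consequently $g_i=Le+o(1)$ as $\ve\to0$.

Set $\rho_1=\rho+\ve\sqrt s$ and $\rho_2=\rho-\ve\sqrt s$. At the maximum, $\nabla\rho_i(x_i)=Le$, and for all vectors $v_1,v_2$,
\[
D^2\rho_1(x_1)(v_1,v_1)-D^2\rho_2(x_2)(v_2,v_2)\le\frac Lb|(v_1-v_2)^\perp|^2,
\]
where $\perp$ is the projection orthogonal to $e$. Complete $\nu_1$ and $\nu_2$ to orthonormal bases that differ by $o(1)$. Apply the inequality to corresponding basis vectors, multiplied by $A_1$ and $A_2$ respectively. The pair $(\nu_1,\nu_2)$, taken with weight $p-1$, contributes $o(1)$. Each of the other $l$ pairs contributes at most $L(A_1-A_2)^2/b+o(1)$. The first-order terms contribute
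\[
\frac{\alpha L}b(s_1-s_2)\Big(\frac{A_1^2}{s_1}-\frac{A_2^2}{s_2}\Big)\le\frac{\alpha L}b(A_1-A_2)^2.
\]
By \eqref{sqrt}, $\mathcal L_\nu\rho_2\le\mathcal L_\nu\rho\le\mathcal L_\nu\rho_1$. Since $l+\alpha=n-1$, we arrive at
\[
A_1^2\mathcal L_{\nu_1}\rho(x_1)-A_2^2\mathcal L_{\nu_2}\rho(x_2)\le(n-1)L\frac{(A_1-A_2)^2}b+o(1).
\]
Using \eqref{rho} and letting $\ve\to0$ along a subsequence, we obtain \eqref{two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:weighted}]
\emph{Step 1: the bound on the $P$-function.} If $L^p>n$, then \eqref{two} is false for $A_1=A_2=1$. Hence $\rho$ is Lipschitz, and so is $u$. The Lipschitz constant of $\rho$ is
\[
\Lambda(M)=\sup_{D_+}|\nabla u|(M-p'u)^{-1/p}.
\]
It is continuous on $(M_0,\infty)$ and tends to $0$ at infinity.

Suppose that $\Lambda(M)>aM^{-1/p}$, and take $L$ strictly between these numbers. With $A_i=r_i$, \eqref{two} gives $(n-L^p)L^{2-p}\le(n-1)L\Lambda(M)$. Letting $L\nearrow\Lambda(M)$ we find $\Lambda(M)\ge1$. Thus $\Lambda(M)$ never lies in the nonempty interval $(aM^{-1/p},1)$. By continuity, $\Lambda(M)<1$ for all $M>M_0$. Letting $M\searrow M_0$, we conclude that
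\begin{equation}\label{Pbound}
|\nabla u|^p+p'u\le M_0\quad\text{in }D_+,
\end{equation}
and that $(M_0-p'u)^{1/p'}$ is $1$-Lipschitz.

\emph{Step 2: $M_0=p'\max u$.} Suppose instead that $M_0=a^p>p'\max u$. Testing \eqref{weak} with $(u-t)_+$ gives
\begin{equation}\label{level}
\int_{\{u>t\}}|\nabla u|^pd\mu=n\int(u-t)_+d\mu,\qquad t>0,
\end{equation}
and then also for $t=0$.

Since $u$ is a local minimiser of the energy, inner variations give, for $Y\in C_c^1(D_+;\R^{1+l})$,
\[
\int\Big[\Big(\frac1p|\nabla u|^p-nu\Big)\dv_\mu Y-|\nabla u|^{p-2}\langle DY\nabla u,\nabla u\rangle\Big]d\mu=0.
\]
Take $Y=\eta_t(u)\chi(s)x$. Here $\chi$ is a smooth cutoff vanishing near $s=0$, and $\eta_t$ increases smoothly from $0$ to $1$ on $[t,2t]$. The terms containing $\eta_t'$ add up to
\[
-\int\Big(\frac1{p'}|\nabla u|^p+nu\Big)\chi\,x\cdot\nabla(\eta_t(u))\,d\mu.
\]
On the support of this integrand, $|\nabla u|\to a>0$ and $u\to0$ uniformly as $t\to0$. Moreover,
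\[
\int\chi|\nabla(\eta_t(u))|\,d\mu\le C\int\eta_t'(u)|\nabla u|^pd\mu=Cn\int\eta_t(u)\,d\mu\le C.
\]
These terms therefore converge to $\frac{a^p}{p'}\int_D\dv_\mu(\chi x)\,d\mu$. Now let $\chi\to1$. The terms containing $\chi'$ tend to zero, because $u$ is Lipschitz and $\alpha>0$. As $\dv_\mu x=n$, we obtain
\[
\int_D\Big[\Big(\frac np-1\Big)|\nabla u|^p-n^2u+\frac n{p'}a^p\Big]d\mu=0.
\]
Together with \eqref{level} for $t=0$, this gives $\int_D(|\nabla u|^p+p'u)\,d\mu=a^p\mu(D)$.

Equality must then hold in \eqref{Pbound}, so that $|\nabla u|^p\ge a^p-p'\max u>0$ in $D_+$. This contradicts \eqref{level} when $t$ is close to $\max u$.

\emph{Step 3: conclusion.} Let $x_0=(s_0,y_0)$ be a maximum point of $u$. By Steps 1 and 2,
\[
|\nabla u|^{p-1}\le(M_0-p'u)^{1/p'}\le|x-x_0|.
\]
Let $r<r_0=\operatorname{dist}(x_0,\p D)$ and $\vf=\frac12(r^2-|x-x_0|^2)_+$. By \eqref{weak} and an integration by parts,
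\begin{equation}\label{flux}
n\int\vf\,d\mu\le\int_{\{|x-x_0|<r\}}|x-x_0|^2d\mu=\int\vf\,\dv_\mu(x-x_0)\,d\mu.
\end{equation}
Since $\dv_\mu(x-x_0)=n-\alpha s_0/s$, we must have $s_0=0$, and equality holds in \eqref{flux}. Hence $-|\nabla u|^{p-2}\nabla u=x-x_0$ for $|x-x_0|<r_0$, and $u$ is radial there. It vanishes at one point of $\{|x-x_0|=r_0\}$, and thus at all of them. As $D$ is connected, $D=\{|x-x_0|<r_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
In case (i) we use \eqref{polar}, with $s=\xi$, $y=\sigma$ and $\alpha=\frac{m+p}2-1$. In case (ii) we use \eqref{bipolar}, with $y=(y_0,\sigma)$ and $\alpha=m_1-1$. In both cases $2\alpha>\max\{1,p-1\}$, $1+l+\alpha=(Q+p)/2$ and $2\sqrt s\le|z|$.

Let $D$ be the image of $\Om$ in $E$. By Lemma \ref{L:sym}, $f$ descends to $D$. It is positive and continuous by Theorem B, and by \eqref{od} its extension by zero is continuous.

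A test function as in \eqref{weak} lifts to a function in $C_c(\Om)$ whose horizontal gradient lies in $L^p$ away from $\{s=0\}$. In $\bG$ this set is a finite union of subspaces of codimension at least two, so it is removable for bounded functions. The lift therefore belongs to $\mathring W_H^{1,p}(\Om)$. Thus \eqref{red} gives \eqref{weak} and \eqref{bc}, and $D$ is a half-ball centred on $\{s=0\}$. This is the desired conclusion, in view of $N^4=16(\xi^2+|\sigma|^2)$ and \eqref{ball}.
\end{proof}

\section{Thin tubes}\label{S:tube}

The remaining counterexamples come from small balls in a space of orbits. A small ball can only be corrected to a solution if the weight is nearly constant along rays. This happens when $n$ is close to the dimension of the orbit space, and we use $p$ to remove the remaining obstruction.

Fix an integer $q\ge3$ and a number $p_0\ge2$. Write $x=(x_1,x')\in\R\times\R^{q-1}$ and $\zeta=x'/x_1$. Let $\Sigma\subset O(q-1)$ be a compact group acting on $x'$ with no nonzero fixed vector. Let $\ma(\zeta)$ be a smooth $\Sigma$-equivariant symmetric $q\times q$ matrix, and $W(\zeta,\delta)$ a smooth $\Sigma$-invariant function. Both are defined near the origin, and $\ma(0)=I$, $W(0,\delta)=1$. Put
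\[
p=p_0+2\delta,\qquad V=x_1^\delta W(\zeta,\delta),\qquad|v|_\ma^2=\langle\ma v,v\rangle,
\]
and consider the problem
\begin{equation}\label{model}
\begin{cases}
\dv(V|\nabla u|_\ma^{p-2}\ma\nabla u)=-V&\text{in }D,\\
u=0,\quad|\nabla u|_\ma=\text{const}>0&\text{on }\p D.
\end{cases}
\end{equation}

\begin{proposition}\label{P:LS}
There are values of $\delta$ arbitrarily close to $0$, possibly equal to $0$, for which \eqref{model} has a $\Sigma$-invariant solution $u\in C^1(\overline D)$. Here $D$ is a smooth domain, diffeomorphic to a ball and contained in any prescribed neighbourhood of $(1,0)$. If $\ma\equiv I$ and $\Delta_\zeta W(0,0)>0$, this holds for every sufficiently small $\delta>0$.
\end{proposition}

\begin{proof}
Replace $x$ by $(1,0)+\ve x$ and write $\la=(\ve,\delta)$. The coefficients become
\[
V=(1+\ve x_1)^\delta W(\zeta,\delta),\qquad\ma=\ma(\zeta),\qquad\text{with }\zeta=\frac{\ve x'}{1+\ve x_1}.
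\]
They are smooth in $(x,\la)$ and reduce to $1$ and $I$ at $\la=0$. Multiplying $u$ by a constant, we take the right-hand side to be $-qV$.

Let $B$ be the unit ball, $S=\p B$, and let $(r,\theta)$ be polar coordinates. Fix $\gamma\in(0,1)$ and write $\|h\|=\|h\|_{C^{2,\gamma}(S)}$. For small invariant $h$, let $u_{h,\la}$ solve the Dirichlet problem in $D_h=\{r<1+h(\theta)\}$. It is invariant by uniqueness, and $u_{0,0}=u_0=(1-r^{p_0'})/p_0'$. We want to solve $\mathcal F(h,\la)=1$, where
\[
\mathcal F(h,\la)(\theta)=|\nabla u_{h,\la}|_\ma\big((1+h(\theta))\theta\big).
\]

\emph{Step 1: dependence on the data.} Let $\chi(r)$ be a cutoff equal to $0$ for $r\le\frac12$ and to $1$ near $r=1$. Set $U_{h,\la}(x)=u_{h,\la}((1+\chi h)x)$ for $x\in B$. For small $\eta$ we give $\{\|h\|\le\eta\}$ the $C^2$ topology, in which it is compact. By Theorem B the $U_{h,\la}$ are bounded in some $C^{1,\beta}(\overline B)$. By uniqueness they then depend continuously on $(h,\la)$ in $C^1(\overline B)$.

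Let $A_t=\{t\le r\le1\}$. Since $\nabla u_0\ne0$ on $A_t$, the equation for $U_{h,\la}$ is uniformly elliptic there once $(h,\la)$ is small enough. Schauder estimates bound $U_{h,\la}$ in $C^{2,\gamma}(A_{2t})$. Applied to differences, they give
\begin{equation}\label{sch}
\|U_{h,\la}-U_{\tilde h,\tilde\la}\|_{C^{2,\gamma}(A_{3t})}\le C_t\big(\|U_{h,\la}-U_{\tilde h,\tilde\la}\|_\infty+\|h-\tilde h\|+|\la-\tilde\la|\big).
\end{equation}
In particular, $\mathcal F$ is bounded in $C^{1,\gamma}(S)$ and continuous into $C^{1,\gamma/2}(S)$, and
\begin{equation}\label{unif}
\sup_{\|h\|\le\eta}\|\mathcal F(h,\la)-\mathcal F(h,0)\|_{C^{1,\gamma}}\to0\quad\text{as }\la\to0.
\end{equation}

\emph{Step 2: linearisation.} With $b=q-2+\frac{p_0-2}{p_0-1}>0$, the equation linearised at $u_0$ is
\begin{equation}\label{lin}
(p_0-1)\Big(v_{rr}+\frac{b+1}rv_r\Big)+\frac{\Delta_Sv}{r^2}=0\quad\text{in }B\setminus\{0\}.
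\end{equation}
The solution $r^{-b}$ is a barrier at the origin. Hence there is a unique bounded solution $v_h$ with boundary value $h$, and $\|v_h\|_\infty\le\|h\|_\infty$. If $h$ is a spherical harmonic of degree $i$, then $v_h=r^{\mu_i}h$, where $\mu_i\ge0$ and
\[
(p_0-1)\mu_i(\mu_i+b)=i(i+q-2).
\]
The $\mu_i$ increase strictly, and $\mu_1=1/(p_0-1)$. The operator
\[
Th=\frac h{p_0-1}-\p_rv_h\big|_S
\]
is thus a function of $\Delta_S$, and it is a self-adjoint elliptic pseudodifferential operator of order one. Its kernel consists of the linear functions, and the only invariant ones are the multiples of $\theta_1$. Let $\Pi$ be the $L^2$ projection onto $\theta_1^\perp$. On invariant functions orthogonal to $\theta_1$, $T$ is an isomorphism from $C^{2,\gamma}$ to $C^{1,\gamma}$, and likewise with $\gamma/2$ in place of $\gamma$.

We claim that
\begin{equation}\label{diff}
\|\mathcal F(h,0)-1-Th\|_{C^{1,\gamma}}=o(\|h\|).
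\end{equation}
Comparison with $u_0\pm C\|h\|_\infty$ in $D_h$ gives $\|U_{h,0}-u_0\|_\infty\le C\|h\|$. By \eqref{sch}, the quotients $(U_{h,0}-u_0)/\|h\|$ are bounded in each $C^{2,\gamma}(A_t)$ as $h\to0$.

Take a sequence along which these quotients converge in $C^2_{loc}(\overline B\setminus\{0\})$ to some $\dot U$, and $h/\|h\|\to\bar h$ in $C^2$. Then $\dot U-\chi\bar h\,r\p_ru_0$ is a bounded solution of \eqref{lin} with boundary value $\bar h$, so it equals $v_{\bar h}$. It follows that
\[
R_h=U_{h,0}-u_0-v_h-\chi h\,r\p_ru_0
\]
is $o(\|h\|)$ uniformly on $A_{1/4}$.

The function $R_h$ vanishes on $S$. By Taylor expansion of the equation for $U_{h,0}$, it satisfies \eqref{lin} with a right-hand side that is $O(\|h\|^2)$ in $C^\gamma(A_{1/4})$. Therefore $\|R_h\|_{C^{2,\gamma}(A_{1/2})}=o(\|h\|)$. Since $|\nabla u_0|=r^{1/(p_0-1)}$, this proves \eqref{diff}.

\emph{Step 3: the obstruction.} Write $u=u_{h,\la}$, and let $\nu$ be the outer normal of $D_h$. The inner variation in the direction $x_1$, combined with $\int_{\p D_h}V\nu_1=\int_{D_h}\p_1V$, gives
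\begin{equation}\label{noe}
-\frac1{p'}\int_{\p D_h}V(|\nabla u|_\ma^p-1)\nu_1=\mathcal I(h,\la),
\end{equation}
where
\begin{gather*}
\mathcal I=\int_{D_h}\Big[w\,\p_1V+\frac V2|\nabla u|_\ma^{p-2}\langle(\p_1\ma)\nabla u,\nabla u\rangle\Big],\\
w=\frac1p|\nabla u|_\ma^p-qu+\frac1{p'}.
\end{gather*}
As $(h,\la)\to0$, $w$ converges uniformly to the function $w_0$ given by $p_0'w_0=(q+p_0'-1)r^{p_0'}-(q-1)$. Since
\[
\int_0^1w_0\,r^{q-1+i}dr=\frac{i+1}{(q+i)(q+p_0'+i)},
\]
the constants $c_0=\int_Bw_0$ and $c_2=\int_Bw_0x_1^2$ are positive.

By invariance $\nabla_\zeta W(0,\delta)=0$. Also
\[
\p_1V=\frac{\ve V}{1+\ve x_1}\big(\delta-\zeta\cdot\nabla_\zeta\log W\big),\qquad\p_1\ma=O(\ve^2).
\]
Hence, with $o(1)\to0$ as $(h,\la)\to0$,
\begin{align}
\mathcal I&=\ve\delta(c_0+o(1))+O(\ve^2),\label{I1}\\
\mathcal I&=\ve\delta(c_0+o(1))-\ve^3\big(c_2\Delta_\zeta W(0,0)+o(1)\big)\quad\text{if }\ma\equiv I.\label{I2}
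\end{align}

\emph{Step 4: the fixed point.} We choose a path $\la(\tau)$, $\tau\in[-1,1]$. For the first assertion, fix a small $\ve$ and put $\delta=\tau\sqrt\ve$. For the second, fix a small $\delta>0$ and put
\[
\ve^2=\frac{2^{-\tau}c_0\,\delta}{c_2\,\Delta_\zeta W(0,0)}.
\]
Let $\mathcal K$ be the set of invariant $h\perp\theta_1$ with $\|h\|\le\eta$. We first take $\eta$ small, and then take the path close enough to $0$. By \eqref{I1} or \eqref{I2} we then have $\pm\mathcal I(h,\la(\pm1))>0$ on $\mathcal K$. By \eqref{diff} and \eqref{unif}, the map
\[
h\mapsto h-T^{-1}\Pi(\mathcal F(h,\la(\tau))-1)
\]
sends $\mathcal K$ into itself. Couple it with $\tau\mapsto\tau-\mathcal I(h,\la(\tau))$, truncated to $[-1,1]$. This defines a continuous self-map of the compact convex set $\mathcal K\times[-1,1]$, which has a fixed point by Schauder's theorem.

The sign condition excludes $\tau=\pm1$. At the fixed point we therefore have $\mathcal I=0$ and $\mathcal F=1+\beta\theta_1$ for some small $\beta$. If $\beta\ne0$, the left-hand side of \eqref{noe} equals $-\beta\big((p_0-1)\int_S\theta_1^2+o(1)\big)\ne0$. Hence $\beta=0$. Finally, $\p D_h$ is $C^\infty$ by Theorem B.
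\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tube}]
Let $q=1+m_2+k$ and $\Sigma=O(\h_2)\times O(\mathfrak v)$. The formulas
\[
x_1=y_0,\qquad x'=\big(\tfrac12|z_1|z_2,\ \sigma\big)
\]
define a trivial fibration of $\{z_1\ne0\}$ over a neighbourhood of $(1,0)\in\R^q$, with fibre $\mathbb S^{m_1-1}$. The $\h_2$-component of $x'$ has length $s$.

By \eqref{bipolar}, up to a constant factor in $u$, the problem \eqref{red} takes the form \eqref{model}, with $\ma\equiv I$, $\delta=(p-p_0)/2=n-q$ and
\[
W=(1+|\zeta'|^2)^{\frac{p-2}4}\Big(\frac{1+\sqrt{1+|\zeta'|^2}}2\Big)^{-\frac{p_0-2}2}.
\]
Here $\zeta'$ is the $\h_2$-component of $\zeta$. We have $W(\zeta,0)=1+\frac{p_0-2}8|\zeta'|^2+O(|\zeta'|^4)$, and $p_0>2$. Proposition \ref{P:LS} thus provides a solution for every small $\delta>0$. By Lemma \ref{L:sym}, a multiple of its lift solves \eqref{dir}, \eqref{od} in the preimage $\Om$ of $D$. The set $\Om$ is not contractible, so it is not a gauge ball.

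Suppose that \eqref{P} holds, and normalise $u$ as in \eqref{red}. Then $|\nabla u|^p+p'u$ is constant in $D$. Evaluating at a maximum point $x_0$, we see that the constant is $p'\max u$. Hence $\rho=(p'(\max u-u))^{1/p'}$ is $1$-Lipschitz near $x_0$, and $|\nabla u|^{p-1}=\rho\le|x-x_0|$ there. Arguing as in \eqref{flux}, with $d\mu=V\,dx$, we obtain
\[
n\int\vf\,d\mu\le\int\vf\,\dv_\mu(x-x_0)\,d\mu=(q+O(r))\int\vf\,d\mu.
\]
Letting $r\to0$ gives $n\le q$, which contradicts $\delta>0$.
\end{proof}

\section{Small orbits and the proof of Theorem \ref{T:main}}\label{S:orbit}

Let $K=\Gamma\omega_0$ be an orbit of an admissible group in the unit sphere of $\h$. Let $\Gamma_0$ be the stabiliser of $\omega_0$, and let $\mathcal N$ be the normal space to $K$ in the sphere at $\omega_0$. We call $K$ \emph{isolated} if $\Gamma_0$ fixes no nonzero vector of $\mathcal N$.

\begin{proposition}\label{P:orbit}
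Suppose that an admissible group has a connected isolated orbit of dimension $j<m/2$. Then there are exponents $p$ arbitrarily close to $m-2j$, possibly equal to it, for which Problem 1 has a counterexample with smooth boundary.
\end{proposition}

\begin{proof}
Since $m$ is even, $p_0=m-2j\ge2$. By the slice theorem, $\Gamma$-invariant functions near $K$ correspond to $\Gamma_0$-invariant functions of a small vector $v\in\mathcal N$, through $\omega=\exp_{\omega_0}v$. On such functions,
\[
|\nabla_\omega f|^2=\langle\mathsf b(v)\nabla_vf,\nabla_vf\rangle,\qquad d\omega=C\vartheta(v)\,dv.
\]
Here $\mathsf b$ is smooth and equivariant, $\vartheta$ is smooth and invariant, $\mathsf b(0)=I$ and $\vartheta(0)=1$. To obtain $\mathsf b$, choose a $\Gamma_0$-invariant complement $\mathfrak m$ of the Lie algebra of $\Gamma_0$ in that of $\Gamma$. Extend a covector on the slice by zero on $\mathfrak m\cdot\omega$, and take its squared length.

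Put $x_1=\xi$ and $x'=(x'',\sigma)$, with $x''=2\xi v$. Then $q=m+k-j\ge3$. With $\zeta'=x''/x_1$, the expression in parentheses in \eqref{polar} becomes
\[
(f_{x_1}+\zeta'\cdot\nabla_{x''}f)^2+\langle\mathsf b(\zeta'/2)\nabla_{x''}f,\nabla_{x''}f\rangle+|\nabla_\sigma f|^2.
\]
The measure becomes $Cx_1^\delta\vartheta(\zeta'/2)\,dx$, where
\[
\delta=\frac{m+p}2-1-(m-1-j)=\frac{p-p_0}2.
\]
Thus Proposition \ref{P:LS} applies with $\Sigma=\Gamma_0\times O(\mathfrak v)$.

By Lemma \ref{L:sym}, a multiple of the lifted solution solves \eqref{dir}, \eqref{od} in a smooth ball bundle $\Om$ over $K$, which is connected. The projection of $\Om$ onto $\h$ omits the origin and is invariant under $-I=e^{\pi J_1}\in\Gamma$. It is therefore not convex, and $\Om$ is not a gauge ball.
\end{proof}

For example, in $\mathbb H^d$ one can take $\Gamma=(\mathbb T^j\rtimes S_j)\times U(d-j)$, with $1\le j<d$, and the orbit of $j^{-1/2}(1,\dots,1,0,\dots,0)\in\mathbb C^d$. This gives counterexamples at exponents arbitrarily close to each of $2,4,\dots,2d-2$.

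\begin{proof}[Proof of Theorem \ref{T:main}]
The reducible groups are covered by Theorems \ref{T:quartic} and \ref{T:tube}. Let $\bG$ be irreducible with $k\ge10$. We use the notation of Theorem C in the Appendix. Let $\mathbb T$ be a maximal torus of $\mathrm{Spin}(k+1)$, and let $v\in\mathscr S$ be a highest weight vector, of weight $\la$.

If $\h=\mathscr S$, let $\Gamma$ be generated by $\mathrm{Spin}(k+1)$ and the complex scalars of modulus one, and take $\omega_0=v/|v|$. Since $\mathbb T$ already rotates $v$, the orbit $K$ is an orbit of $\mathrm{Spin}(k+1)$. The stabiliser contains $\la(t)^{-1}t$ for all $t\in\mathbb T$. Its fixed vectors therefore lie in $\mathbb Cv$.

If $\h$ is a real form of $\mathscr S$, let $\Gamma$ be the image of $\mathrm{Spin}(k+1)$, and take $\omega_0$ proportional to $\operatorname{Re}v$. The stabiliser contains the kernel of $\la$ in $\mathbb T$. The only weights proportional to $\la$ are $\pm\la$. Hence the fixed vectors lie in the plane spanned by $\operatorname{Re}v$ and $\operatorname{Im}v$.

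In both cases the fixed vectors lie in a plane whose unit circle is $\mathbb T\omega_0\subset K$. Thus $K$ is isolated, and it is clearly connected. As $SU(r)$ fixes $\omega_0$,
\[
j\le\frac{k(k+1)}2-(r^2-1)=l^2+l+1.
\]
For $k=10,11$ this gives $j\le31$, while $m=64$. For $12\le k\le15$ it gives $j\le57$, while $m=128$. For $k\ge16$ we have $l\ge8$ and $m\ge2^l>2(l^2+l+1)$. In all cases $j<m/2$, and Proposition \ref{P:orbit} completes the proof.
\end{proof}

\section{Appendix}

We state here the known results used above.

\medskip
\noindent\textbf{Theorem B.}
\begin{itemize}
\item[(a)] \emph{The problem \eqref{dir} has a unique weak solution. It is continuous and positive in $\Om$} \cite{D,CDG}.
\item[(b)] \emph{Consider $\dv(V|\nabla u|_\ma^{p-2}\ma\nabla u)=g$ in a Euclidean domain, where $V>0$ and $\ma>0$ are $C^1$ and $g$ is bounded. Weak solutions belong to $C^{1,\beta}_{loc}$ for some $\beta>0$} \cite{DiB,To}. \emph{If the domain is bounded and $C^{1,\gamma}$, the coefficients are $C^1$ and positive on its closure, and $u$ vanishes on the boundary, then $u$ is $C^{1,\beta}$ up to the boundary} \cite{Li}. \emph{The estimates depend only on bounds for the data, and are uniform for $p$ in compact subsets of $(1,\infty)$.}
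\item[(c)] \emph{Suppose in addition that $V$, $\ma$, $g$ are smooth, that $u$ is $C^2$ near and up to the boundary, and that $|\nabla u|_\ma$ is a positive constant on the boundary. Then the boundary is $C^\infty$} \cite{KN}.
\end{itemize}

\medskip
For the next statement see \cite[Chapter I, \S\S4--5]{LM} and \cite[Lecture 20]{FH}.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $\h$ be an irreducible real module for anticommuting orthogonal complex structures $J_1,\dots,J_k$, with $k\ge2$. Put $l=\lfloor k/2\rfloor$ and $r=\lfloor(k+1)/2\rfloor$. The operators $J_a$ and $J_aJ_b$, $a<b$, span the Lie algebra of an orthogonal action of $\mathrm{Spin}(k+1)$ on $\h$. There is an irreducible complex spin or half-spin module $\mathscr S$, of dimension $2^l$, with the following properties.}
\begin{itemize}
\item[(a)] \emph{If $k\equiv1,\dots,5\pmod 8$, then $\h$ is $\mathscr S$ regarded as a real space, and $m=2^{l+1}$. Otherwise $\h$ is a real form of $\mathscr S$, and $m=2^l$.}
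\item[(b)] \emph{The weights of $\mathscr S$ have the form $(\pm\frac12,\dots,\pm\frac12)$ and multiplicity one. A highest weight vector is fixed by a subgroup $SU(r)$.}
\end{itemize}

\end{document}
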